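\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bsd}{\boldsymbol{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\check{R}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}

\begin{document}

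\begin{center}
\Large\textbf{On the non-dynamical $r$-matrix structure of the elliptic
$BC_n$ Ruijsenaars--Schneider--van Diejen system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We construct a Lax matrix with a non-dynamical quadratic $r$-matrix structure
for the elliptic $BC_n$ Ruijsenaars--Schneider--van Diejen system, for every
$n$ and with all nine coupling parameters. It is the product of a numerical and
a dynamical solution of the reflection equation for Belavin's $GL(2n)$
$r$-matrix. The construction also covers the hyperbolic and the rational systems
with five parameters, and it brings Pusztai's three-parameter Lax matrix into a
gauge with constant structure matrices. Finally, we quantize the reflection
algebra and obtain van Diejen's elliptic difference operator as a transfer
matrix.
\end{abstract}

\section{Introduction}

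The Ruijsenaars--Schneider--van Diejen (RSvD) models \cite{RS,vD1,vD2} are the
relativistic deformations of the Calogero--Moser--Sutherland particle systems.
For the root systems of type $A$ they fit completely into the inverse scattering
method. In a suitable gauge their Lax matrix obeys a quadratic Poisson bracket
with Belavin's numerical $r$-matrix \cite{HY}, and the quantum Hamiltonians are
transfer matrices of an $L$-operator for Belavin's $R$-matrix \cite{Has}.

Much less is known for the root system $BC_n$. Avan and Rollet \cite{AR} found a
dynamical $r$-matrix for the one-parameter models obtained by folding. For the
rational model with three couplings, Pusztai constructed a Lax matrix \cite{P12}
and its quadratic $r$-matrix structure \cite{P15}. The structure matrices of
\cite{P15} depend on both the positions and the momenta. That paper asks whether
they obey Yang--Baxter type equations in some gauge, whether they can be made
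numerical, and what happens beyond the rational case. Since then, Lax matrices
have been found for a hyperbolic two-parameter family \cite{PG}, and by Chalykh
\cite{Ch} for the elliptic system with nine parameters. Chalykh proves the
involutivity of the spectral invariants by means of Cherednik operators, without
an $r$-matrix. Chalykh and Ryan \cite{CR} derived the trigonometric
five-parameter system by Hamiltonian reduction from a Fock--Rosly bracket. The
results closest to ours are those of Mostovskii and Zotov for a single particle.
In \cite{MZ1} they transform the two factors of Chalykh's $BC_1$ Lax matrix into
solutions of the classical reflection equation, leaving open the form of the
brackets between the factors, and they describe a subfamily as a one-site XYZ
chain with boundaries. The quantum one-particle model is treated in \cite{MZ2}.
To our knowledge, for $n>1$ no explicit $r$-matrix structure has been given for
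the general elliptic system, and no numerical one for the Lax matrix of
\cite{P15}. In this paper we provide both.

Let us define the model. Fix $n\geq1$, put $N=2n$ and
$I=\{\pm1,\ldots,\pm n\}$. Let $\Lambda=\bZ+\tau\bZ$ with
$\mathrm{Im}\,\tau>0$, and let $\vt$ be the odd Jacobi theta function,
normalized by $\vt'(0)=1$, so that
\be
 \vt(x+1)=-\vt(x),\qquad \vt(x+\tau)=-e^{-\pi\ri\tau-2\pi\ri x}\vt(x).
\ee
The half-periods are $(\omega_0,\ldots,\omega_3)=
(0,\frac12,\frac{1+\tau}2,\frac\tau2)$, and we set
$(\eps_0,\ldots,\eps_3)=(0,0,1,1)$. With the conventions $q_{-i}=-q_i$ and
$p_{-i}=-p_i$, the phase space is
\be
 \cP=\{(q,p)\in\bC^n\times\bC^n \mid q_i-q_j\notin\Lambda
 \text{ for all distinct } i,j\in I\},
 \qquad \{q_i,p_j\}=\delta_{i,j}-\delta_{i,-j},
\ee
and van Diejen's Hamiltonian reads
\be
 H=\sum_{i\in I}e^{p_i}\,\frac{\prod_{s=1}^8\vt(q_i+g_s)}{\vt(2q_i)^2}
 \prod_{j\neq\pm i}\frac{\vt(q_i-q_j+\eta)}{\vt(q_i-q_j)}
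 +\sum_{r=0}^3C_r\prod_{j\in I}\frac{\vt(\omega_r-q_j+\eta)}{\vt(\omega_r-q_j)},
\label{H}
\ee
where
\be
 C_r=\frac{e^{\pi\ri\eps_r(2\tau+2n\eta+g_1+\cdots+g_8)}}{2\vt(\eta)^2}
 \prod_{s=1}^8\vt(\omega_r+g_s).
\ee
The couplings $g_1,\ldots,g_8\in\bC$ and $\eta\in\bC\setminus\Lambda$ are
arbitrary; we impose no balancing condition. The familiar form with square roots
and hyperbolic cosines results from a canonical shift of the momenta. All our
identities are holomorphic, so they restrict to the real forms.

The paper is organized as follows. In Section \ref{S2} we collect the background
material, which is not new. It consists of the $R$-operator of Shibukawa and
Ueno \cite{SU}, its restriction to theta functions due to Felder and Pasquier
\cite{FP}, and the boundary operators of Komori and Hikami \cite{KH1,KH2}. In
Section \ref{S3} we make a boundary operator dynamical by interpolating at the
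$2n$ points $q_i$, in the spirit of the vertex--face construction of \cite{Has}.
Theorem \ref{T_RE} shows that the result obeys Sklyanin's reflection algebra
\cite{Sk}. Our main result is the numerical quadratic bracket of Theorem
\ref{T_main}, together with Theorem \ref{T_H}, which identifies the Hamiltonian
and gives a Lax pair. Section \ref{S4} treats the hyperbolic and the rational
models, and Theorem \ref{T_P} answers the questions of \cite{P15} for the Lax
matrix studied there. The quantization is the subject of Section \ref{S5}, and
we close with a short discussion in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Theta functions and Belavin's $r$-matrix}

Introduce the functions
\be
 \rho(x)=\frac{\vt'(x)}{\vt(x)},\qquad
 \phi(x,u)=\frac{\vt(x+u)}{\vt(x)\vt(u)}=\phi(u,x).
\label{phi}
\ee
They have the standard properties
\be
 \phi(-x,-u)=-\phi(x,u),\quad
 \phi(x,u)\phi(x,-u)=\rho'(u)-\rho'(x),\quad
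 \phi(x,u)=u^{-1}+\rho(x)+O(u).
\label{phi_prop}
\ee
We say that a meromorphic function $F$ has \emph{multiplier} $\zeta$ if
$F(x+1)=F(x)$ and $F(x+\tau)=e^{-2\pi\ri\zeta}F(x)$. For example,
$\phi(\cdot,u)$ has multiplier $u$. An entire function with multiplier
$\zeta\notin\Lambda$ vanishes.

Let $\Theta_\zeta$ be the $N$-dimensional space of the entire functions
satisfying
\be
 f(x+1)=f(x),\qquad f(x+\tau)=e^{-2\pi\ri(n\tau+Nx+\zeta)}f(x).
\label{Theta}
\ee
A non-zero element has $N$ zeros modulo $\Lambda$, with sum $-\zeta$. From
(\ref{Theta}) we get
\be
 f(x+\omega_r)=e^{-2\pi\ri\eps_r(Nx+\zeta)}f(x-\omega_r).
\label{half}
\ee
We fix a basis in $\Theta_0$ and transport it to $\Theta_\zeta$ by the
translation $f(x)\mapsto f(x+\zeta/N)$. In this way every linear map between
these spaces becomes an $N\times N$ matrix. The elements of
$\Theta_\zeta\otimes\Theta_{\zeta'}$ are viewed as functions $h(x,y)$. The
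subscripts $1$ and $2$ indicate that an operator acts on $x$ and on $y$,
respectively, and $(Ph)(x,y)=h(y,x)$.

Consider the operator
\be
 \cR(u)=\phi(x-y,\hbar)P-\phi(x-y,u).
\label{R}
\ee
We use the following two results. By \cite{SU}, the operator $\cR(u)P$ solves
the quantum Yang--Baxter equation. By \cite{FP}, for $u=\zeta-\zeta'$ it maps
$\Theta_\zeta\otimes\Theta_{\zeta'+\hbar}$ into
$\Theta_{\zeta+\hbar}\otimes\Theta_{\zeta'}$, and its matrix depends only on $u$
and $\hbar$, solves the quantum Yang--Baxter equation, and is proportional to
Belavin's $GL(N)$ $R$-matrix \cite{Be}.

Due to (\ref{phi_prop}) we have $\hbar\cR(u)P=1+\hbar r^\circ(u)+O(\hbar^2)$.
The change of bases contributes the factors $e^{-\hbar\partial_x/N}$ and
$e^{\hbar\partial_y/N}$, so the matrix of $\hbar\cR(u)P$ is
$1+\hbar r(u)+O(\hbar^2)$, where
\be
 r^\circ(u)=\rho(x-y)-\phi(x-y,u)P,\qquad
 r(u)=r^\circ(u)-\frac{\partial_x-\partial_y}{N}.
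\label{r}
\ee
Thus $r(\zeta-\zeta')$ preserves $\Theta_\zeta\otimes\Theta_{\zeta'}$, and its
matrix is Belavin's classical $r$-matrix, up to normalization and a scalar term.
Both $r$ and $r^\circ$ commute with the simultaneous translations of $x$ and
$y$, and both satisfy
\be
\begin{gathered}
 r_{21}(u)=-r_{12}(-u),\\
 [r_{12}(u_1-u_2),r_{13}(u_1-u_3)+r_{23}(u_2-u_3)]
 +[r_{13}(u_1-u_3),r_{23}(u_2-u_3)]=0.
\end{gathered}
\label{CYBE}
\ee

\subsection{Boundary operators}

The results of this subsection are essentially contained in \cite{KH1,KH2}. We
include proofs, since we need a slightly more flexible form. Put
\be
 v(x)=\frac{\prod_{s=1}^4\vt(x+g_s)}{\vt(2x)},\qquad
 \gamma=\frac{g_1+\cdots+g_4}{2},\qquad
 m_r=e^{2\pi\ri\eps_r\gamma}\Res_{\omega_r}v,
\label{v}
\ee
and define
\be
 B(x,z)=-\sum_{r=0}^3m_re^{2\pi\ri\eps_rz}\phi(x-\omega_r,-2z).
\label{B}
\ee
As functions of $x$, $v$ and $B$ have the multipliers $2\gamma$ and $-2z$. We
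write $(sf)(x)=f(-x)$.

\begin{LEMMA}\label{L_B}
The functions $v$ and $B$ have the following properties.
\begin{enumerate}
\item[(i)] $B(-x,-z)=-B(x,z)$.
\item[(ii)] The function $\delta(z)=v(x)v(-x)-B(x,z)B(-x,z)$ is independent of
$x$, and it does not vanish identically.
\item[(iii)] The following expression is identically zero:
\[
\begin{split}
 J(x,y;z,w)={}&B(x,z)\phi(x-y,z+w)+B(-x,w)\phi(-x-y,z+w)\\
 &-B(y,z)\phi(x-y,w-z)-B(y,w)\phi(-x-y,z-w).
\end{split}
\]
\item[(iv)] The operator $B(x,z)+v(x)s$ maps $\Theta_{\gamma+z}$ into
$\Theta_{\gamma-z}$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Property (i) follows from (\ref{phi_prop}) and
$\phi(x+\omega_r,u)=e^{-2\pi\ri\eps_ru}\phi(x-\omega_r,u)$.

The two products in (ii) are even elliptic functions of $x$, whose only poles
are at the half-periods, with the same principal parts
$-m_r^2(x-\omega_r)^{-2}$. Hence $\delta$ does not depend on $x$. If all $m_r$
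vanish, then $B=0$ and $\delta\neq0$. Otherwise $B(x,\cdot)$ is a non-zero
function with multiplier $-2x$, so for generic $x$ it has a pole at some point
of $\frac12\Lambda$. Then $\delta$ has a double pole there.

As a function of $x$, $J$ has multiplier $w-z$ and at most simple poles. The
residues at $x=\pm y$ visibly cancel. By (i), the residue at $\omega_r$ is
\[
 -m_re^{2\pi\ri\eps_rz}\phi(\omega_r-y,z+w)
 +m_re^{-2\pi\ri\eps_rw}\phi(-\omega_r-y,z+w)=0.
\]
Therefore $J=0$.

Finally, for $f\in\Theta_{\gamma+z}$ the function $B(x,z)f(x)+v(x)f(-x)$ has the
quasi-periodicity required in (iv). Its residue at $\omega_r$ is
\be
 -m_re^{2\pi\ri\eps_rz}f(\omega_r)+m_re^{-2\pi\ri\eps_r\gamma}f(-\omega_r),
\label{res_cancel}
\ee
which vanishes by (\ref{half}).
\end{proof}

For any family of operators $k(z)$ acting on functions of one variable, we write
$k_1=k_1(z)$, $k_2=k_2(w)$ and
\be
 \Delta[k]=k_1r(z+w)k_2+k_2r(-z-w)k_1-r(w-z)k_1k_2-k_1k_2r(z-w).
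\label{Delta}
\ee
Since $\partial_x$ commutes with $k_2$ and $\partial_y$ commutes with $k_1$, the
derivative terms of (\ref{r}) cancel from (\ref{Delta}). Hence in $\Delta[k]$ we
may replace $r$ by $r^\circ$.

\begin{LEMMA}\label{L_local}
Let $A$ be a meromorphic function on an open set $U=-U$, such that
$A(x)A(-x)=v(x)v(-x)$, and let $k(z)=B(x,z)+A(x)s$. Then
\be
 \cR(z-w)k_1(z)\cR(z+w)k_1(w)=k_1(w)\cR(z+w)k_1(z)\cR(z-w),
\label{QRE_local}
\ee
and $\Delta[k]=0$. Moreover, $k(-z)k(z)=\delta(z)$.
\end{LEMMA}

\begin{proof}
The last claim follows from (i) and (ii) of Lemma \ref{L_B}. Let $\alpha$ and
$\phi_\pm$ denote the multiplication by $\phi(x-y,\hbar)$ and $\phi(x-y,z\pm w)$,
and let a bar indicate the exchange of $x$ and $y$. The difference of the two
sides of (\ref{QRE_local}) is $X+YP$, where
\begin{align*}
 X&=[\alpha k_2(z)\bar\alpha,k_1(w)]
   +\phi_-k_1(z)\phi_+k_1(w)-k_1(w)\phi_+k_1(z)\phi_-,\\
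 Y&=k_1(w)\phi_+k_1(z)\alpha+k_1(w)\alpha k_2(z)\bar\phi_-
   -\phi_-k_1(z)\alpha k_2(w)-\alpha k_2(z)\bar\phi_+k_2(w).
\end{align*}
By (\ref{phi_prop}),
\[
 \alpha k_2(z)\bar\alpha=B(y,z)\bigl(\rho'(x-y)-\rho'(\hbar)\bigr)
 +A(y)\phi(x-y,\hbar)\phi(-x-y,\hbar)s_2.
\]
The coefficient of $s_2$ is even in $x$, so the commutator in $X$ equals
\be
 A(x)B(y,z)\bigl(\rho'(x-y)-\rho'(x+y)\bigr)s_1.
\label{comm}
\ee
In the other two terms of $X$ the parts free of $s_1$ cancel. By the identities
$J(x,y;z,w)=0$ and $J(x,y;w,z)=0$, their coefficient of $s_1$ reduces to
\[
 A(x)B(y,z)\bigl(\phi(x-y,z-w)\phi(x-y,w-z)-\phi(-x-y,z-w)\phi(-x-y,w-z)\bigr).
\]
By (\ref{phi_prop}) this cancels (\ref{comm}), whence $X=0$.

In $Y$ the two terms containing $s_1s_2$ cancel. Expanding the others, and using
Lemma \ref{L_B}(ii) in the part free of $s_1$ and $s_2$, we find
\[
\begin{split}
 Y={}&\phi(x-y,\hbar)\bigl(B(x,w)J(x,y;z,w)-B(y,w)J(y,x;z,w)\bigr)\\
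 &+A(x)\phi(-x-y,\hbar)J(x,y;w,z)s_1-A(y)\phi(x-y,\hbar)J(y,x;z,w)s_2=0.
\end{split}
\]
This proves (\ref{QRE_local}). Now substitute
$\hbar\cR(u)=(1+\hbar r^\circ(u))P+O(\hbar^2)$ and use
$Pr^\circ(u)P=-r^\circ(-u)$. The terms of order $\hbar$ give $\Delta[k]=0$, with
$z$ and $w$ interchanged.
\end{proof}

\section{Non-dynamical $r$-matrix for the elliptic model}\label{S3}

From now on the spectral parameters $z$ and $w$ are generic.

\subsection{The Lax matrix}

Let $\tilde v$, $\tilde\gamma$, $\tilde B$, $\tilde\delta$ be the objects of the
previous subsection built from the parameters $\eta/2-g_5,\ldots,\eta/2-g_8$,
and put $\sigma=\tilde\gamma-n\eta$. Note that
\be
 \tilde v(-x-\eta/2)=-\frac{\prod_{s=5}^8\vt(x+g_s)}{\vt(2x+\eta)}.
\label{tv}
\ee
The first factor of our Lax matrix is the reflection in the point $\eta/2$,
\be
 (K^+(z)f)(x)=\tilde B(x-\eta/2,-z)f(x)+\tilde v(x-\eta/2)f(\eta-x).
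\label{Kplus}
\ee
This is $\tilde B(x,-z)+\tilde v(x)s$ conjugated by a translation. By Lemmas
\ref{L_B} and \ref{L_local} it maps $\Theta_{\sigma-z}$ into
$\Theta_{\sigma+z}$, and $K^+(-z)K^+(z)=\tilde\delta(z)$. So $K^+(z)$ is an
invertible matrix that does not depend on the point of $\cP$.

For the second factor we need the even function
$\Pi(x)=\prod_{j\in I}\vt(x-q_j)\in\Theta_0$. If $\zeta\notin\Lambda$, the
functions
\be
 \ell_i(x)=\frac{\Pi(x)\phi(x-q_i,\zeta)}{\Pi'(q_i)}\qquad(i\in I)
\label{ell}
\ee
belong to $\Theta_\zeta$ and satisfy $\ell_i(q_j)=\delta_{i,j}$. Hence an
element of $\Theta_\zeta$ is determined by its values at the points $q_i$.
Taking $\zeta=\sigma-z$ and writing $A_i=v(q_i)e^{p_i}$, we define
$K(z)\colon\Theta_{\sigma+z}\to\Theta_{\sigma-z}$ by
\be
 K(z)f=\sum_{i\in I}\bigl(B(q_i,z)f(q_i)+A_if(-q_i)\bigr)\ell_i.
\label{K}
\ee
The Lax matrix is the $2n\times2n$ matrix
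\be
 L(z)=K^+(z)K(z).
\label{L}
\ee

\subsection{Computing the Poisson brackets}

\begin{THEOREM}\label{T_RE}
The matrix $K(z)$ obeys the reflection algebra
$\{K_1(z),K_2(w)\}=\Delta[K]$, that is,
\be
\begin{split}
 \{K_1,K_2\}={}&r_{21}(z-w)K_1K_2+K_1r_{12}(z+w)K_2\\
 &-K_2r_{21}(z+w)K_1-K_1K_2r_{12}(z-w).
\end{split}
\label{RE}
\ee
\end{THEOREM}

\begin{proof}
Take $f_1\in\Theta_{\sigma+z}$ and $f_2\in\Theta_{\sigma+w}$, and put
$F_1=K(z)f_1$, $F_2=K(w)f_2$. Applied to $f_1\otimes f_2$, both sides of
(\ref{RE}) give elements of $\Theta_{\sigma-z}\otimes\Theta_{\sigma-w}$. It is
therefore enough to compare their values at the points $(q_i,q_j)$.

Fix a point of $\cP$. Let $U$ be the union of small discs of equal radius
centered at the points $q_i$. On the disc around $q_i$ put $A(x)=v(x)e^{p_i}$,
and let $k(z)$ be the operator of Lemma \ref{L_local}. Formula (\ref{K}) makes
sense for every $f$ holomorphic on $U$, and $K(z)f$ agrees with $k(z)f$ at each
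$q_i$. In particular, the functions
\[
 E_1=F_1-k(z)f_1,\qquad E_2=F_2-k(w)f_2
\]
vanish at these points.

We begin with the left hand side. The identity $F_1(q_i)=(k(z)f_1)(q_i)$ holds
throughout $\cP$. Let $\dd F_1(x)$ be the differential of $F_1(x)$ on $\cP$ at
fixed $x$. Differentiating the identity gives
\[
 \dd F_1(x)\big|_{x=q_i}=-E_1'(q_i)\,\dd q_i+A_if_1(-q_i)\,\dd p_i,
\]
and similarly for $F_2$. Consequently the value of $\{F_1(x),F_2(y)\}$ at
$(q_i,q_j)$ is
\be
 (\delta_{i,j}-\delta_{i,-j})
 \bigl(A_if_1(-q_i)E_2'(q_j)-A_jf_2(-q_j)E_1'(q_i)\bigr).
\label{PB_value}
\ee

On the right hand side we replace $r$ by $r^\circ$ and subtract $\Delta[k]=0$.
The operator $r^\circ(u)$ preserves the holomorphic functions on $U\times U$,
since its poles at $x=y$ cancel. If such a function $h$ vanishes at all points
$(q_i,q_j)$, then (\ref{r}) gives, for every $u$,
\be
 (r^\circ(u)h)(q_i,q_j)=\delta_{i,j}\,(\partial_xh-\partial_yh)(q_i,q_i).
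\label{r_on_ideal}
\ee
Now apply the four products in (\ref{Delta}) to $f_1\otimes f_2$ and evaluate at
$(q_i,q_j)$. A factor $K$ standing to the left of $r^\circ$ may be replaced by
$k$. Hence the fourth product is the same for $K$ and for $k$. In the first
three, the differences are
\[
 k_1r^\circ(f_1\otimes E_2),\qquad k_2r^\circ(E_1\otimes f_2),\qquad
 r^\circ(E_1\otimes F_2+F_1\otimes E_2-E_1\otimes E_2).
\]
By (\ref{r_on_ideal}) their values at $(q_i,q_j)$ are, respectively,
\begin{align*}
 &-\bigl(\delta_{i,j}B(q_i,z)f_1(q_i)+\delta_{i,-j}A_if_1(-q_i)\bigr)E_2'(q_j),\\
 &\bigl(\delta_{i,j}B(q_j,w)f_2(q_j)+\delta_{i,-j}A_jf_2(-q_j)\bigr)E_1'(q_i),\\
 &\delta_{i,j}\bigl(E_1'(q_i)F_2(q_j)-F_1(q_i)E_2'(q_j)\bigr).
\end{align*}
Add the first two, subtract the third, and insert the values of $F_1(q_i)$ and
$F_2(q_j)$ from (\ref{K}). The result is (\ref{PB_value}).
\end{proof}

We can now state the $r$-matrix structure in the form used in \cite{P15}. We
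abbreviate $K_1^+=K_1^+(z)$ and $K_2^+=K_2^+(w)$, and similarly for $L$.

\begin{THEOREM}\label{T_main}
The Lax matrix (\ref{L}) obeys the quadratic Poisson bracket
\be
 \{L_1,L_2\}=\bsa_{12}L_1L_2+L_1\bsb_{12}L_2-L_2\bsc_{12}L_1-L_1L_2\bsd_{12}
\label{abcd}
\ee
with the structure matrices
\be
\begin{aligned}
 \bsa_{12}&=-K_1^+K_2^+\,r(w-z)\,(K_1^+K_2^+)^{-1},\qquad&
 \bsb_{12}&=K_2^+\,r(z+w)\,(K_2^+)^{-1},\\
 \bsc_{12}&=-K_1^+\,r(-z-w)\,(K_1^+)^{-1},&
 \bsd_{12}&=r(z-w),
\end{aligned}
\label{abcd_def}
\ee
all of which are constant on $\cP$. With each tensor factor carrying its own
spectral parameter, they satisfy the consistency conditions
\be
 \bsa_{21}=-\bsa_{12},\qquad\bsd_{21}=-\bsd_{12},\qquad\bsb_{21}=\bsc_{12},
 \qquad\bsa_{12}+\bsb_{12}=\bsc_{12}+\bsd_{12},
\label{cons}
\ee
and the Yang--Baxter equations of Freidel and Maillet \cite{FM},
\be
\begin{aligned}
 {}[\bsa_{12},\bsa_{13}+\bsa_{23}]+[\bsa_{13},\bsa_{23}]&=0,\qquad&
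 [\bsa_{12},\bsc_{13}+\bsc_{23}]+[\bsc_{13},\bsc_{23}]&=0,\\
 [\bsd_{12},\bsd_{13}+\bsd_{23}]+[\bsd_{13},\bsd_{23}]&=0,&
 [\bsd_{12},\bsb_{13}+\bsb_{23}]+[\bsb_{13},\bsb_{23}]&=0.
\end{aligned}
\label{FM}
\ee
\end{THEOREM}

\begin{proof}
Multiplying (\ref{RE}) from the left by $K_1^+K_2^+$ gives (\ref{abcd}). The
first three relations in (\ref{cons}) follow from the skew-symmetry in
(\ref{CYBE}). For the fourth, apply Lemma \ref{L_local} to
$\tilde B+\tilde vs$ at the parameters $-z$, $-w$, and translate both variables
by $\eta/2$. This gives
\[
 K_1^+r(-z-w)K_2^++K_2^+r(z+w)K_1^+=r(z-w)K_1^+K_2^++K_1^+K_2^+r(w-z),
\]
and it remains to multiply from the right by $(K_1^+K_2^+)^{-1}$. Finally, let
$z_1,z_2,z_3$ be the spectral parameters in (\ref{FM}). After conjugation by
the appropriate factors $K^+$, the four equations become (\ref{CYBE}) with
$(u_1,u_2,u_3)$ equal to $(-z_1,-z_2,-z_3)$, $(-z_1,-z_2,z_3)$, $(z_1,z_2,z_3)$
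and $(z_1,z_2,-z_3)$, respectively.
\end{proof}

\subsection{The Hamiltonian and the Lax pair}

We compute the trace of $L(z)$ with an auxiliary parameter $\hbar$, which will
serve again in Section \ref{S5}. Define
\begin{align}
 V_i^\hbar&=\frac{\prod_{s=1}^4\vt(q_i+g_s+\hbar/2)\vt(q_i+g_{s+4})}
 {\vt(2q_i+\hbar)\vt(2q_i)}
 \prod_{j\neq\pm i}\frac{\vt(q_i-q_j+\eta)}{\vt(q_i-q_j)},\\
 W^\hbar&=\sum_{r=0}^3C_r^\hbar\,
 \frac{\Pi(\omega_r-\hbar/2+\eta)}{\Pi(\omega_r-\hbar/2)},\\
 C_r^\hbar&=\frac{e^{\pi\ri\eps_r(2\tau+2n\eta-2\hbar+g_1+\cdots+g_8)}}
 {2\vt(\eta)\vt(\eta-\hbar)}
 \prod_{s=1}^4\vt(\omega_r+g_s)\vt(\omega_r+g_{s+4}-\hbar/2).
\end{align}
At $\hbar=0$ we recover (\ref{H}) in the form $H=\sum_iV_i^0e^{p_i}+W^0$. Below,
$\const$ stands for a quantity independent of $q$ and $p$.

\begin{LEMMA}\label{L_trace}
Suppose that $\hbar=0$, or that $\hbar,\eta-\hbar\notin\Lambda$. Take
$\zeta=\sigma+n\hbar-z$ in (\ref{ell}) and let $\ell_i^+=K^+(z-n\hbar)\ell_i$.
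Then
\begin{align}
 v(q_i+\hbar/2)\,\ell_i^+(-q_i)&=-\vt(\eta)\phi(\eta,\zeta)V_i^\hbar,
 \label{kin}\\
 \sum_{i\in I}B(q_i+\hbar/2,z)\,\ell_i^+(q_i+\hbar)
 &=-\vt(\eta)\phi(\eta,\zeta)W^\hbar+\const.
 \label{pot}
\end{align}
\end{LEMMA}

\begin{proof}
We may take $q$ generic. For $j\neq-i$ we have $\ell_j(-q_i)=0$, so
\be
 \ell_j^+(-q_i)=\tilde v(-q_i-\eta/2)\,
 \frac{\Pi(q_i+\eta)\,\phi(\eta+q_i-q_j,\zeta)}{\Pi'(q_j)}.
\label{ell_plus}
\ee
For $j=i$, this and (\ref{tv}) give (\ref{kin}).

To prove (\ref{pot}), assume first that $\hbar,\eta-\hbar\notin\Lambda$, and
consider
\[
\begin{split}
 G(x)=\frac{B(x+\hbar/2,z)}{\Pi(x)}\Bigl(
 &\tilde B(x+\hbar-\eta/2,n\hbar-z)\,\Pi(x+\hbar)\,\phi(\hbar,\zeta)\\
 &+\tilde v(x+\hbar-\eta/2)\,\Pi(\eta-\hbar-x)\,\phi(\eta-\hbar-2x,\zeta)\Bigr).
\end{split}
\]
The two terms have the multipliers $-2z-2(n\hbar-z)+N\hbar=0$ and
$-2z+2\tilde\gamma+N(\hbar-\eta)-2\zeta=0$. So $G$ is elliptic and its residues
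add up to zero. Its possible poles are simple and fall into four groups.

The residues at the points $q_i$ add up to the left hand side of (\ref{pot}).

At $x=\omega_r+\eta/2-\hbar$ the poles of $\tilde B$ and $\tilde v$ cancel as in
(\ref{res_cancel}). Indeed, the large bracket is the value at $x+\hbar$ of
$K^+(z-n\hbar)$ applied to $y\mapsto\Pi(y)\phi(y-x,\zeta)$. This function
satisfies (\ref{Theta}), and for the present $x$ it is regular at
$y=\eta/2\pm\omega_r$.

At $x=\omega_r+(\eta-\hbar)/2$ the residue depends on $q$ only through the ratio
of the values of $\Pi$ at $(\eta-\hbar)/2\mp\omega_r$. This ratio is constant by
(\ref{half}).

At $x=\omega_r-\hbar/2$ the first term of $G$ contains the ratio
$\Pi(-\omega_r-\hbar/2)/\Pi(\omega_r-\hbar/2)$, which is constant for the same
reason. The residue of the second term is
\[
 -e^{2\pi\ri\eps_r(\gamma+z)}(\Res_{\omega_r}v)\,
 \tilde v\bigl(\omega_r+\tfrac{\hbar-\eta}2\bigr)\,\phi(\eta-2\omega_r,\zeta)\,
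 \frac{\Pi(\eta-\hbar/2-\omega_r)}{\Pi(\omega_r-\hbar/2)}.
\]
Shifting the arguments of $\tilde v$, $\phi$ and the numerator $\Pi$ by the
period $2\omega_r$, and then using (\ref{tv}), we can write this as
\[
 e^{2\pi\ri\eps_r(\gamma-\sigma)}\phi(\eta,\zeta)\,
 \frac{\prod_{s=1}^4\vt(\omega_r+g_s)\vt(\omega_r+g_{s+4}-\hbar/2)}
 {2\vt'(2\omega_r)\vt(2\omega_r+\eta-\hbar)}\,
 \frac{\Pi(\omega_r-\hbar/2+\eta)}{\Pi(\omega_r-\hbar/2)}.
\]
Here $2(\gamma-\sigma)=g_1+\cdots+g_8+2(n-1)\eta$ and
$\vt'(2\omega_r)\vt(2\omega_r+y)=e^{-2\pi\ri\eps_r(\tau+y)}\vt(y)$. So these
four residues add up to $\vt(\eta)\phi(\eta,\zeta)W^\hbar$, and (\ref{pot})
follows. The case $\hbar=0$ is obtained as a limit, since both $q$-dependent
expressions in (\ref{pot}) are continuous at $\hbar=0$.
\end{proof}

\begin{THEOREM}\label{T_H}
The Lax matrix (\ref{L}) produces the Hamiltonian (\ref{H}):
\be
 \tr L(z)=-\frac{\vt(\sigma-z+\eta)}{\vt(\sigma-z)}\,H+\const.
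\label{trL}
\ee
For every $m\geq1$ we have the Lax equation
\be
 \{L(z),\tr L(w)^m\}=\bigl[\,m\tr_2\bigl((\bsd_{12}-\bsb_{12})L_2(w)^m\bigr),
 L(z)\bigr],
\label{Lax}
\ee
whose case $m=1$ gives a Lax pair for $H$. The spectral invariants of the
matrices $L(z)$ are in involution, and $n$ of them are functionally independent.
\end{THEOREM}

\begin{proof}
By (\ref{K}) we have
$\tr L(z)=\sum_i\bigl(B(q_i,z)\ell_i^+(q_i)+A_i\ell_i^+(-q_i)\bigr)$, so
(\ref{trL}) is Lemma \ref{L_trace} with $\hbar=0$. Next, multiply (\ref{abcd})
by $mL_2^{m-1}$ and take the trace over the second factor. Since
$\bsa_{12}-\bsc_{12}=\bsd_{12}-\bsb_{12}$, we get (\ref{Lax}), which implies the
involutivity.

Let $t_m$ be the $m$-th elementary symmetric function of the eigenvalues of
$L(z)$, where $m\leq n$. Use the values at the points $q_i$ as coordinates. Then
$L(z)$ is the product of the matrices $(\ell_j^+(q_i))$ and
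$(B(q_i,z)\delta_{i,j}+A_i\delta_{i,-j})$. The function $t_m$ is homogeneous of
degree $m$ in the entries of the second matrix, and of degree at most one in
each of them. So, as a Laurent polynomial in $e^{p_1},\ldots,e^{p_n}$, it
contains no monomial lexicographically higher than $e^{p_1+\cdots+p_m}$, and the
coefficient of this monomial is
\[
 M_m=\det\bigl(v(q_b)\ell_b^+(-q_a)\bigr)_{a,b=1}^m.
\]
By (\ref{ell_plus}) and Frobenius' formula
\[
 \det\bigl(\phi(x_a-y_b,\zeta)\bigr)
 =\frac{\vt(\zeta+\sum_a(x_a-y_a))}{\vt(\zeta)}\,
 \frac{\prod_{a<b}\vt(x_a-x_b)\vt(y_b-y_a)}{\prod_{a,b}\vt(x_a-y_b)},
\]
$M_m$ is non-zero for generic $q$. In $\det(\partial t_m/\partial p_a)$ the
coefficient of $\prod_me^{p_1+\cdots+p_m}$ is the triangular determinant
$M_1\cdots M_n\neq0$. Thus $t_1,\ldots,t_n$ are independent.
\end{proof}

\section{The hyperbolic and the rational models}\label{S4}

\subsection{Five coupling parameters}

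In this section we take $\vt(x)=\sinh x$ and $\Lambda=\pi\ri\bZ$, or $\vt(x)=x$
and $\Lambda=\{0\}$. We keep the definitions (\ref{phi}), so that
$\phi(x,u)=\rho(x)+\rho(u)$ and (\ref{phi_prop}) remains true. All the spaces
$\Theta_\zeta$ are replaced by a single space $\Theta$, spanned by the functions
$e^{(2m+1-N)x}$ in the hyperbolic case and by $x^m$ in the rational case, where
$0\leq m<N$. It is invariant under translations and under $s$. We also replace
(\ref{r}) and (\ref{ell}) by
\be
 r(u)=\rho(x-y)(1-P)-\rho(u)P,\qquad
 \ell_i(x)=\frac{\Pi(x)}{\vt(x-q_i)\Pi'(q_i)}.
\label{r_deg}
\ee
This $r(u)$ preserves $\Theta\otimes\Theta$, because $(1-P)h$ vanishes whenever
$x-y\in\Lambda$. Up to a rescaling of the variables it is a limit of the
elliptic operator $r^\circ(u)$, so it satisfies (\ref{CYBE}).

For any non-zero triple $(\alpha_1,\alpha_2,\alpha_3)\in\bC^3$, put
\be
 v=\alpha_1\rho+\frac{\alpha_2}{\rho}+\alpha_3,\qquad
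 \beta=\frac{\alpha_2}{\rho}-\alpha_1\rho,\qquad
 B(x,z)=\beta(x)-\beta(z).
\label{v_deg}
\ee
A second triple defines $\tilde v$ and $\tilde B$. We then define $K^+$, $K$ and
$L$ by (\ref{Kplus}), (\ref{K}) and (\ref{L}), with $\eta\notin\Lambda$. Note
that the functions
\be
 v(x)=\frac{\vt(x+g_1)\vt(x+g_2)}{\vt(2x)},\qquad
 \tilde v(x)=\frac{\vt(x+\eta/2-g_3)\vt(x+\eta/2-g_4)}{\vt(2x)}
\label{v_prod}
\ee
are of the form (\ref{v_deg}). For the first one,
$2(\alpha_1,\alpha_2,\alpha_3)=
(\vt(g_1)\vt(g_2),\vt'(g_1)\vt'(g_2),\vt(g_1+g_2))$.

\begin{THEOREM}\label{T_deg}
With the data (\ref{r_deg}) and (\ref{v_deg}), Theorems \ref{T_RE} and
\ref{T_main} and the Lax equation (\ref{Lax}) remain valid. The spectral
invariants are in involution, and $n$ of them are independent. For the choice
(\ref{v_prod}) we have $\tr L(z)=-H+\const$, where
\be
 H=\sum_{i\in I}(e^{p_i}-1)\frac{\prod_{s=1}^4\vt(q_i+g_s)}{\vt(2q_i)^2}
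 \prod_{j\neq\pm i}\frac{\vt(q_i-q_j+\eta)}{\vt(q_i-q_j)}
\ee
is the hyperbolic or rational van Diejen Hamiltonian with five couplings.
\end{THEOREM}

\begin{proof}
We first verify Lemma \ref{L_B}. Property (i) holds since $\beta$ is odd. For
(ii), we have $\delta(z)=\alpha_3^2-4\alpha_1\alpha_2-\beta(z)^2\not\equiv0$.
For (iii), we have $J=\Gamma(x,y)-\Gamma(z,w)$ with
\[
 \Gamma(x,y)=\rho(x-y)\bigl(\beta(x)-\beta(y)\bigr)
 +\rho(x+y)\bigl(\beta(x)+\beta(y)\bigr).
\]
This function equals $0$ for $\beta(x)=1/x$, and $2$ for $\beta(x)=x$,
$\coth x$, $\tanh x$. Thus $\Gamma$ is constant and $J=0$. For (iv), write
$(B+vs)f$ as
\[
 \alpha_1\rho(x)\bigl(f(-x)-f(x)\bigr)
 +\alpha_2\frac{f(-x)+f(x)}{\rho(x)}+\alpha_3f(-x)-\beta(z)f(x).
\]
The difference $f(-x)-f(x)$ vanishes on $\Lambda$. The sum $f(-x)+f(x)$ vanishes
on $\pi\ri/2+\Lambda$ in the hyperbolic case, and has degree at most $N-2$ in
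the rational case. So the expression belongs to $\Theta$.

The proofs of Lemma \ref{L_local}, Theorems \ref{T_RE} and \ref{T_main}, and
(\ref{Lax}) use only Lemma \ref{L_B}, the relations (\ref{phi_prop}) and
(\ref{CYBE}), and interpolation at the points $q_i$. Hence they apply without
change. In (\ref{ell_plus}) the function $\phi(\cdot,\zeta)$ is replaced by
$1/\vt$, and independence follows from Cauchy's determinant in place of
Frobenius'. For (\ref{v_prod}), the same formula shows that the coefficient of
$e^{p_i}$ in $\tr L(z)$ is the same as in $-H$. So $\tr L(z)+H$ does not depend
on $p$. At $p=0$ we have $H=0$, and by (iv) the operator $K(z)$ coincides with
the numerical operator $B+vs$. Thus $\tr L(z)+H$ is constant.
\end{proof}

\subsection{The rational Lax matrix with three couplings}

We now turn to the Lax matrix $\hat\cA=\cA\cH^{-1}$ of \cite{P15}, whose trace
is twice the Hamiltonian. The couplings $\mu\neq0$, $\nu$, $\kappa$ are real,
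and the coordinates $\lambda_1>\cdots>\lambda_n>0$ and $\theta_1,\ldots,\theta_n$
satisfy $\{\theta_a,\lambda_b\}=\frac12\delta_{a,b}$. We write the index $-a$
for $n+a$, and put $\lambda_{-a}=-\lambda_a$. The definitions of \cite{P15} then
read
\begin{gather}
 \cA_{i,j}=\frac{2\ri\mu\,\cF_i\overline{\cF}_j}{2\ri\mu+\lambda_i-\lambda_j}
 +\frac{\ri(\mu-\nu)}{\ri\mu+\lambda_i}\delta_{i,-j},\qquad
 \cH_{i,j}=\sqrt{1+\frac{\kappa^2}{\lambda_i^2}}\;\delta_{i,j}
 +\frac{\ri\kappa}{\lambda_i}\delta_{i,-j},\\
 \cF_a=e^{\theta_a}|Z_a|^{\frac12},\quad
 \cF_{-a}=e^{-\theta_a}\overline{Z}_a|Z_a|^{-\frac12},\quad
 Z_i=-\Bigl(1+\frac{\ri\nu}{\lambda_i}\Bigr)
 \prod_{j\neq\pm i}\Bigl(1+\frac{2\ri\mu}{\lambda_i-\lambda_j}\Bigr).
\end{gather}
On the polynomials of degree less than $N$ in each variable, consider the
constant operators
\be
 r=\frac{1-P}{x-y},\qquad
 (K^+f)(x)=f(-x-2\ri\mu)+\ri(\nu-\mu)\frac{f(-x-2\ri\mu)-f(x)}{x+\ri\mu},
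\label{r_const}
\ee
written as matrices in the monomial basis. Operators of this kind also underlie
the Jordanian solutions of the reflection equation in \cite{Mo}. Let
$\Pi(x)=\prod_{j\in I}(x-\lambda_j)$, and introduce the Vandermonde matrix
$\Xi=(\lambda_i^m)_{i\in I,\,0\leq m<N}$ and the diagonal matrix $D$ with
entries $D_i=\Pi'(\lambda_i)\overline{\cF}_{-i}$.

\begin{THEOREM}\label{T_P}
The gauge transformed Lax matrix $L=\Xi^{-1}D\hat\cA D^{-1}\Xi$ obeys the
quadratic bracket (\ref{abcd}) with the constant structure matrices
\be
 \bsa_{12}=-K_1^+K_2^+rK_1^+K_2^+,\qquad\bsb_{12}=K_2^+rK_2^+,\qquad
 \bsc_{12}=-K_1^+rK_1^+,\qquad\bsd_{12}=r.
\ee
They contain no spectral parameter, and they satisfy (\ref{cons}) and
(\ref{FM}).
\end{THEOREM}

\begin{proof}
Apply the rational case of Theorem \ref{T_deg} with
\[
 \eta=-2\ri\mu,\qquad v(x)=1-\frac{\ri\kappa}{x},\qquad
 \tilde v(x)=1+\frac{\ri(\nu-\mu)}{x},
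\]
and let $z$, $w$ and $z\pm w$ tend to infinity. Then $r(u)$ and $K^+(z)$ tend to
the operators (\ref{r_const}), with $(K^+)^2=1$, while $K(z)$ tends to the
operator $K$ given by (\ref{K}) with $B(x)=\ri\kappa/x$. So $K^+K$ has all the
claimed properties, and we only have to identify it with $L$.

Put $q_a=\lambda_a$ and $p_a=-2\theta_a+\ri\chi_a$, where
\[
 \chi_a=\arctan\frac{\nu}{\lambda_a}+\arctan\frac{\kappa}{\lambda_a}
 +\sum_{j\neq\pm a}\arctan\frac{2\mu}{\lambda_a-\lambda_j}.
\]
Since $\partial\chi_a/\partial\lambda_b$ is symmetric in $a$ and $b$, these
variables are canonical. The matrix $\Xi$ sends the coefficients of a polynomial
to its values at the points $\lambda_i$. Using
$\tilde v(\lambda_i+\ri\mu)\Pi(\lambda_i+2\ri\mu)=-2\ri\mu Z_i\Pi'(\lambda_i)$,
we obtain
\[
 (\Xi K^+\Xi^{-1})_{i,j}=(K^+\ell_j)(\lambda_i)
 =\frac{2\ri\mu Z_i\Pi'(\lambda_i)}{(2\ri\mu+\lambda_i+\lambda_j)\Pi'(\lambda_j)}
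 +\frac{\ri(\mu-\nu)}{\ri\mu+\lambda_i}\delta_{i,j}.
\]
Let $C=(\delta_{i,-j})$. As $\cF_i\overline{\cF}_{-i}=Z_i$, the right hand side
is $(D\cA CD^{-1})_{i,j}$. On the other hand,
\[
 (DC\cH^{-1}D^{-1})_{i,j}=\frac{\ri\kappa}{\lambda_i}\delta_{i,j}
 +\sqrt{1+\frac{\kappa^2}{\lambda_i^2}}\;\frac{D_i}{D_{-i}}\,\delta_{i,-j},
 \qquad \frac{D_a}{D_{-a}}=-e^{-2\theta_a}\frac{Z_a}{|Z_a|}.
\]
By the choice of $\chi_a$, the coefficient of $\delta_{i,-j}$ is
$v(q_i)e^{p_i}$. Hence $DC\cH^{-1}D^{-1}=\Xi K\Xi^{-1}$, and multiplying the two
factors gives $D\hat\cA D^{-1}=\Xi K^+K\Xi^{-1}$.
\end{proof}

\section{Quantization}\label{S5}

We return to the elliptic case and assume that
$\hbar,\eta,\eta-\hbar\notin\Lambda$. Let $q^{(i)}$ be the point obtained from
$q$ by replacing $q_{\pm i}$ with $\pm(q_i+\hbar)$. On the space $\cM$ of the
meromorphic functions of $q$, put $(T_i\psi)(q)=\psi(q^{(i)})$. Van Diejen's
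difference operator \cite{vD2,KH1} is
\be
 \hat H=\sum_{i\in I}V_i^\hbar T_i+W^\hbar,
\ee
with the eight boundary couplings $g_s+\hbar/2$ and $g_{s+4}$, $1\leq s\leq4$.
Let $\hat\sigma=\sigma+n\hbar$ and take $\zeta=\hat\sigma-z$ in (\ref{ell}). We
define the map $\hat K(z)\colon\Theta_{\hat\sigma+z}\otimes\cM\to
\Theta_{\hat\sigma-z}\otimes\cM$ by
\be
 (\hat K(z)f)(x;q)=\sum_{i\in I}\ell_i(x)\Bigl(B(q_i+\hbar/2,z)f(q_i;q)
 +v(q_i+\hbar/2)f(-q_i-\hbar;q^{(i)})\Bigr).
\label{Khat}
\ee
It is an $N\times N$ matrix of difference operators. Setting $\hbar=0$ in the
coefficients and replacing $T_i$ by $e^{p_i}$ gives back $K(z)$.

\begin{THEOREM}\label{T_Q}
The matrix $\hat K(z)$ obeys the reflection equation
\be
 \cR(z-w)\hat K_1(z)\cR(z+w)\hat K_1(w)=\hat K_1(w)\cR(z+w)\hat K_1(z)\cR(z-w)
\label{QRE}
\ee
on $\Theta_{\hat\sigma+w}\otimes\Theta_{\hat\sigma-\hbar+z}\otimes\cM$, where
$\cR P$ acts as Belavin's $R$-matrix. Its transfer matrix is
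\be
 \tr\bigl(K^+(z-n\hbar)\hat K(z)\bigr)
 =-\frac{\vt(\hat\sigma-z+\eta)}{\vt(\hat\sigma-z)}\,\hat H+\const.
\label{transfer}
\ee
\end{THEOREM}

\begin{proof}
Both sides of (\ref{QRE}) take values in
$\Theta_{\hat\sigma-w}\otimes\Theta_{\hat\sigma-\hbar-z}\otimes\cM$. Let $q$ be
generic, and call $(x,y;q)$ a \emph{node} of type $(i,j)$ if $x=q_i$ and
$y=q_j+\hbar\delta_{i,j}$. For fixed $i$, the $N$ values of $y$ are distinct
modulo $\Lambda$ and have sum $\hbar$. Since $\hat\sigma-z\notin\Lambda$, an
element of $\Theta_{\hat\sigma-\hbar-z}$ vanishing at them is zero. Together with
interpolation in $x$, this shows that it is enough to check (\ref{QRE}) at the
nodes.

For a node of type $(i,j)$ put $S(x,y;q)=(-x-\hbar,y;q^{(i)})$. This is again a
node, whose type is $(-i,j)$ for $j\neq\pm i$, $(-i,-i)$ for $j=-i$, and $(-i,i)$
for $j=i$. If $j\neq i$, then $P(x,y;q)=(y,x;q)$ is a node as well. At every
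node we have
\be
\begin{split}
 \hat K_1(z)h&=B(x+\hbar/2,z)\,h+v(x+\hbar/2)\,h\circ S,\\
 \cR(u)h&=\phi(x-y,\hbar)\,h\circ P-\phi(x-y,u)\,h.
\end{split}
\label{nodes}
\ee
For $j=i$ the coefficient of $h\circ P$ is $\phi(-\hbar,\hbar)=0$. Thus
(\ref{nodes}) involves only values at nodes.

The moves $S$ and $P$ divide the nodes into finite components. The component of
a node with $j\neq\pm i$ has eight elements. In these, $x$ and $y$ are, in either
order, one of $q_i$, $-q_i-\hbar$ and one of $q_j$, $-q_j-\hbar$. The point $q$ is
shifted in the direction $i$ exactly when $-q_i-\hbar$ occurs, and likewise for
$j$. Every other component is a chain
\[
 (-q_i-\hbar,-q_i;q^{(i)})\overset{S}{\longleftrightarrow}(q_i,-q_i;q)
 \overset{P}{\longleftrightarrow}(-q_i,q_i;q)
 \overset{S}{\longleftrightarrow}(q_i-\hbar,q_i;q^{(-i)}).
\]
In both cases, forgetting the third entry embeds the component into an
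eight-point orbit of the group generated by $(x,y)\mapsto(-x-\hbar,y)$ and
$(x,y)\mapsto(y,x)$. All the coefficients in (\ref{nodes}) are finite on this
orbit. Transfer the values of $h$ from the component to the orbit, and extend
them by zero. On the component, the operators (\ref{nodes}) then act as $k_1(z)$
and $\cR(u)$ of Lemma \ref{L_local}, with $A=v$ and both variables translated by
$\hbar/2$. So (\ref{QRE}) follows from (\ref{QRE_local}).

Finally, $K^+(z-n\hbar)\hat K(z)$ maps $\Theta_{\hat\sigma+z}\otimes\cM$ into
$\Theta_{\hat\sigma+z-N\hbar}\otimes\cM$, and our bases identify the second space
with the first by $f(x)\mapsto f(x+\hbar)$. By (\ref{Khat}) the trace is
therefore
\[
 \sum_{i\in I}\Bigl(B(q_i+\hbar/2,z)\,\ell_i^+(q_i+\hbar)
 +v(q_i+\hbar/2)\,\ell_i^+(-q_i)\,T_i\Bigr),
\]
and Lemma \ref{L_trace} gives (\ref{transfer}).
\end{proof}

\section{Discussion}\label{S6}

We have shown that, for any number of particles, the elliptic $BC_n$ RSvD system
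with nine couplings is governed by the same numerical $r$-matrix as the
Ruijsenaars--Schneider system of type $A_{2n-1}$. Four of the boundary couplings
enter the dynamical matrix $K$, and the other four enter the numerical matrix
$K^+$. The pair coupling $\eta$ is twice the distance between the centers of the
two reflections. For the Lax matrix of \cite{P15}, Theorem \ref{T_P} replaces
the fully dynamical structure matrices by constant solutions of the Yang--Baxter
equations.

Two questions are not addressed here. First, Chalykh's elliptic Lax matrix
\cite{Ch} is also a product of two $2n\times2n$ factors. We expect it to agree
with $L(z)$ up to a gauge transformation and a scalar factor, but we have not
proved this, and our arguments do not rely on it. Second, at the quantum level
we have identified only the first Hamiltonian. In view of the results of
\cite{Has} in type $A$, it is natural to look for the higher commuting operators
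of \cite{KH1} among the fused transfer matrices of $\hat K(z)$.

\end{document}
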